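\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\title{Chiral symmetry is never broken in matrix adjoint QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the symmetry of the ground state of the Yang-Mills matrix model with massless adjoint Weyl quarks, without any truncation. For every compact simple gauge group, every number of flavors $N_f$, every coupling $g>0$ and every chiral chemical potential $c$, we prove that all ground states are spin-0 $SU(N_f)$ singlets. Their quark number is a multiple of $2N_f$, and there is at most one for each quark number.

For two colors and two flavors, this establishes at all couplings what had been seen numerically for $c=0$ and $0.4\lesssim g\lesssim5$. It also shows that the chirally broken triplet phase reported at $c\neq0$ does not exist. As $g\to\infty$, the two singlets reported as degenerate are split by $9/(8g^4)$ to leading order, and a triplet lies halfway between them. The model has four phases at strong coupling, three at weak coupling, and a triple point at negative $c$.
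\end{abstract}

\section{Introduction}

The infrared behavior of $SU(2)$ gauge theory with two massless adjoint Weyl quarks is still unsettled. The theory has a chiral $SU(2)_R$ and an anomaly-free axial $\mathbb{Z}_8$. A bilinear condensate could break both \cite{CD}, or the theory could be conformal \cite{lattice}. A third possibility, proposed by Anber and Poppitz \cite{AP}, is that a four-quark condensate breaks $\mathbb{Z}_8$ to $\mathbb{Z}_4$ and leaves $SU(2)_R$ intact (see \cite{PR} for three flavors).

The gauge matrix model \cite{BVQ,PV} keeps the homogeneous modes on a spatial three-sphere and poses the same question in quantum mechanics. There, chiral symmetry is called broken if some ground state is not a flavor singlet. Acharyya, Aich, Bhakta, Mudi and Vaidya \cite{source} recently studied the two-color two-flavor model variationally for $0.4\lesssim g\lesssim5$. At $c=0$ they found a singlet ground state, which appeared to become doubly degenerate for $g\gtrsim3.5$. At $c>0$ they found two singlet phases, I and II, and a triplet phase III in a window with $g\lesssim2.4$. They left the weak and the very strong coupling regimes open.

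Here we prove that chiral symmetry is unbroken on the whole half-plane $g>0$, $c\in\mathbb{R}$, including the phase boundaries. The proof works for any simple gauge group and any $N_f$. It rests on a strict inequality between the lowest energies of different flavor sectors, which excludes phase III. For two colors and two flavors we also derive the phase boundaries at both ends of the coupling range, and show that the ground state at $c=0$ is unique for all but at most finitely many $g$.

Several ingredients come from earlier work. Freericks and Lieb \cite{FL}, using Lieb's spin-reflection positivity \cite{Lieb}, showed that electron-phonon systems with real hopping and an even number of electrons have a singlet among their ground states. They obtained uniqueness and analyticity when the phonons couple independently to the site densities only. Yoshida and Katsura \cite{YK} proved a singlet theorem for the particle-hole symmetric attractive $SU(N)$ Hubbard model. Closest to our inequality are those of Chen, Lee and Sch\"afer \cite{CLS} and of Lee \cite{Lee}. They compared particle-number sectors of attractive fermions by applying H\"older's inequality to a path integral, and we borrow this idea. That Kramers symmetry makes fermion determinants non-negative is also well known \cite{Hands,WZ}. These results do not cover the non-commuting quark-glue coupling of the matrix model, and non-strict inequalities leave room for degenerate non-singlets. The new steps are a uniqueness theorem valid for every $N_f$, odd or even, and a complete analysis of the case of equality.

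Section \ref{sec2} defines the model. Section \ref{sec3} states the results and derives them, first at $c=0$ and then at general $c$. Section \ref{sec4} discusses their scope. The appendices contain the operator-theoretic facts and the two asymptotic limits.

\section{Hamiltonian and Symmetries}\label{sec2}

Let the gauge group be compact and connected, with a simple Lie algebra of dimension $d$ and totally antisymmetric structure constants $f_{abc}$. Put $(T^a)_{bc}=-if_{abc}$. The glue is a real $3\times d$ matrix $M_{ia}$, with $|M|^2=M_{ia}M_{ia}$ and $P_{ia}=-i\partial/\partial M_{ia}$. A quark of a given flavor lives in $\V=\mathbb{C}^2\otimes\mathbb{C}^d$, and the quark Fock space is $\Hs_F=(\Lambda\V)^{\otimes N_f}$. For an operator $X$ on $\V$ we write $\hat X=\sum_f b_f^\dagger Xb_f$, and $Q_0$ is the total quark number. In units of the inverse radius of the sphere,
\begin{gather}
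H=\tfrac12P_{ia}P_{ia}+V(M)+\hat h(M)+cQ_0,\label{H}\\
V=\tfrac12|M-gB|^2,\qquad B_{ia}=\tfrac12\epsilon_{ijk}f_{abc}M_{jb}M_{kc},\qquad h(M)=gM_{ia}\,\sigma^i\otimes T^a .\nonumber
\end{gather}
This operator on $L^2(\mathbb{R}^{3d};\Hs_F)$ is essentially self-adjoint on smooth functions of compact support. It is bounded below and has discrete spectrum (appendix \ref{appA}). The physical space $\Hs_{phys}$ consists of the gauge-invariant vectors.

For $SU(2)$ and $N_f=2$ this is the model of \cite{source}, where the formula is printed with the opposite sign of $h$. The particle-hole map $b\to i\sigma^2b^\dagger$ reverses that sign and sends $Q_0$ to $2dN_f-Q_0$. We choose the sign that favors four quarks over eight, as the data of \cite{source} do. Statements i)--iv) below and their proofs hold for either sign.

\textit{Chiral symmetry:} $H$ commutes with $SU(N_f)$ and with $Q_0$. As in \cite{source}, we use $Q_0$ to label states, although only a discrete axial group survives the anomaly \cite{APV}. By skew Howe duality \cite{Howe}, the $U(N_f)$ irreps in $\Hs_F$ have highest weights
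\[
k=(k_1,\dots,k_{N_f}),\qquad 2d\ge k_1\ge\dots\ge k_{N_f}\ge0,
\]
and the highest-weight vectors of weight $k$ form an irrep $\Sk_k\subset\bigotimes_f\Lambda^{k_f}\V$ of $GL(\V)$. Its Young diagram has columns of lengths $k_f$. Two such irreps are equivalent under $\mathfrak{sl}(\V)$ only if they have the same columns apart from those of length $0$ or $2d$.

Let $H_k$ be the restriction of $H$ at $c=0$ to $\Hs_k=L^2(\mathbb{R}^{3d};\Sk_k)$, and let $E(k)$ be its lowest eigenvalue. We do \emph{not} impose the Gauss law here, so $E(k)$ bounds all physical energies of that sector from below. The flavor singlets are the sectors with all $k_f$ equal. We write
\begin{equation}
[j]=(2j,\dots,2j),\qquad \E_j=E([j]),\qquad j=0,\dots,d .
\end{equation}
The sector $[j]$ has $Q_0=2N_fj$.

\textit{Kramers symmetry:} The antiunitary map $\Theta u=-i\sigma^2\bar u$ on $\V$ squares to $-1$. It reverses the signs of both $\sigma^i$ and $T^a$, so it commutes with $h(M)$ for every $M$. Let $\Gamma$ be the group of invertible operators on $\V$ that commute with $\Theta$, and $K$ its unitary subgroup. Spatial and color rotations act on $\V$ through $K$.

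Write $\Lambda(U)$ for the action of $U\in\Gamma$ on $\Hs_F$. Since $V-\|\hat h\|$ is bounded below, the Trotter formula and dominated convergence give the Feynman-Kac formula
\begin{equation}
\langle\Phi,e^{-tH_k}\Psi\rangle=\int d\mu_t\;\big\langle\Phi(M_0),\Lambda(U_t)\Psi(M_t)\big\rangle .\label{FK}
\end{equation}
Here $d\mu_t$ is the positive measure $dM_0\,d(\text{Wiener})\,e^{-\int_0^tV(M_s)ds}$ on glue paths. The matrix $U_t\in\Gamma$ solves $\dot U_t=-U_th(M_t)$ with $U_0=1$.

\textit{Irreducibility:} A \emph{word} $w$ is a finite list of times $t_i\ge0$ and measurable functions $F_i(M)$ with values in $[0,1]$. In each sector it defines the operator
\begin{equation}
A_w=F_0\,e^{-t_1(H_k-E(k))}F_1\cdots e^{-t_q(H_k-E(k))}F_q .
\end{equation}
In \eqref{FK}, the $F_i$ appear as insertions $F_i(M_{t_1+\dots+t_i})$. Appendix \ref{appA} proves two facts for $g>0$:
\begin{enumerate}
\item[(A)] For any non-zero $\Psi\in\Hs_k$, the vectors $A_w\Psi$ span a dense subspace of $\Hs_k$.
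\item[(B)] If non-zero $\Psi\in\Hs_k$ and $\Psi'\in\Hs_{k'}$ satisfy $\langle\Psi,A_w\Psi\rangle=\langle\Psi',A_w\Psi'\rangle$ for all $w$, then $\Sk_k$ and $\Sk_{k'}$ are equivalent under $\mathfrak{sl}(\V)$.
\end{enumerate}

\section{Results}\label{sec3}

To a sector $k$ we attach the weights
\begin{equation}
p_j=\frac1{N_f}\sum_f\Big(\delta_{k_f,2j}+\tfrac12\delta_{k_f,2j-1}+\tfrac12\delta_{k_f,2j+1}\Big).\label{p}
\end{equation}
They satisfy $\sum_jp_j=1$ and $\sum_j2N_fj\,p_j=Q_0$. For every simple gauge group, every $N_f\ge1$ and every $g>0$, we prove the following.
\begin{enumerate}
\item[i)] The level $\E_j$ of $H_{[j]}$ is non-degenerate and real-analytic in $g$. Its normalized eigenvector $\Omega_j$ is a colorless spin-0 flavor singlet.
\item[ii)] Every sector obeys
\begin{equation}
E(k)\ \ge\ \sum_jp_j\E_j .\label{main}
\end{equation}
The inequality is strict unless $k=[j]$ for some $j$, or every $k_f$ equals $0$ or $2d$.
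\item[iii)] For every real $c$, the ground space of $H$ in $\Hs_{phys}$ is spanned by those $\Omega_j$ which minimize $\E_j+2N_fjc$.
\item[iv)] Let $\mathcal O_{ff'}=b^\dagger_{\alpha af}(i\sigma^2)_{\alpha\beta}b^\dagger_{\beta af'}$. With suitable phases, $\langle\Omega_{j+1},(\det\mathcal O)\,\Omega_j\rangle>0$ for all $j<d$.
\end{enumerate}
For $SU(2)$ with two flavors, the levels $\E_0,\dots,\E_3$ have $Q_0=0,4,8,12$. Let $E^{(Q_0)}_{0t}$ be the lowest energy at $c=0$ of a colorless spin-0 triplet with $Q_0$ quarks. Appendices \ref{appB} and \ref{appC} prove:
\begin{enumerate}
\item[v)] As $g\to\infty$, $\E_1=-2g^2+\frac12+O(g^{-2})$, and
\begin{equation}
\E_2-\E_1=\frac{9}{8g^4}+O(g^{-5}),\qquad E^{(6)}_{0t}-\E_1=\frac{9}{16g^4}+O(g^{-5}).\label{split}
\end{equation}
\item[vi)] As $g\to0^+$, $(\E_0,\E_1,\E_2,\E_3)\to(\frac92,-\frac52,\frac32,\frac92)$.
\end{enumerate}

\subsection{$c=0$}

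\subsubsection{The singlet sectors}

We prove i) by a Perron-Frobenius argument (cf.\ \cite{Faris}), using an invariant cone of the type studied by Vinberg \cite{Vinberg}. Call
\[
\xi=u_1\wedge\Theta u_1\wedge\dots\wedge u_j\wedge\Theta u_j\in\Lambda^{2j}\V
\]
a \emph{paired determinant}, with $\xi=1$ if $j=0$. The group $\Gamma$ maps paired determinants to paired determinants. By the Gram-Schmidt procedure, each is a non-negative multiple of a unit one built from orthonormal vectors $u_i,\Theta u_i$. The unit ones form a single $K$-orbit.

The overlap $\langle\xi,\xi'\rangle$ is the determinant of a $2j\times2j$ matrix that commutes with an antiunitary map of square $-1$. The non-real eigenvalues of such a matrix come in conjugate pairs, and the real ones have even multiplicity. Hence
\begin{equation}
\langle\xi,\xi'\rangle\ge0 .\label{pos}
\end{equation}

In $\xi^{\otimes N_f}$ the same $2j$ orbitals are filled by every flavor, so this vector lies in $\Sk_{[j]}$. Let $C_j$ be the cone of non-negative combinations of these vectors. It is closed, because it is generated by a compact set of unit vectors whose convex hull, by \eqref{pos}, avoids $0$. Its complex span is invariant under every $\Lambda(e^{th(M)})$. The $h(M)$ generate $\mathfrak{sl}(\V)$ (appendix \ref{appA}), so this span is all of $\Sk_{[j]}$.

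Let $\mathcal C_j\subset\Hs_{[j]}$ be the closed convex cone of wavefunctions with values in $C_j$. Its elements have non-negative overlaps and span $\Hs_{[j]}$. It is preserved by bounded non-negative functions of $M$ and, by \eqref{FK}, by $e^{-tH_{[j]}}$. It is therefore also preserved by the projector $P=\lim_{t\to\infty}e^{-t(H_{[j]}-\E_j)}$ onto the lowest eigenspace. We claim:
\begin{itemize}
\item[$(*)$] If $0\ne\Phi\in\operatorname{ran}P$ has non-negative overlap with all of $\mathcal C_j$, then it has positive overlap with every non-zero element of $\mathcal C_j$.
\end{itemize}
Consider the set of $\Xi\in\mathcal C_j$ orthogonal to $\Phi$. It is preserved by $e^{-tH_{[j]}}$, because $\Phi$ is an eigenvector. It is preserved by any function $0\le F\le1$, because both terms of $\Xi=F\Xi+(1-F)\Xi$ lie in $\mathcal C_j$. So for $\Xi$ in this set, $\Phi$ is orthogonal to every $A_w\Xi$. By (A), $\Xi=0$, which proves $(*)$.

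Now $P\mathcal C_j=\mathcal C_j\cap\operatorname{ran}P$ is a closed convex cone containing no line. Its real span is a finite-dimensional Euclidean space, and its complex span is $\operatorname{ran}P$. If that dimension were at least two, the cone would have a non-zero boundary point $\Psi$. A supporting hyperplane at $\Psi$ would give $0\neq\Phi\in\operatorname{ran}P$ with $\langle\Phi,\Psi\rangle=0$ and $\langle\Phi,\Xi\rangle=\langle\Phi,P\Xi\rangle\ge0$ for all $\Xi\in\mathcal C_j$. This contradicts $(*)$.

The level is thus non-degenerate, and we choose $\Omega_j\in\mathcal C_j$. Rotations and gauge transformations commute with $H$ and preserve $\mathcal C_j$, so they fix $\Omega_j$. Analyticity follows from non-degeneracy (appendix \ref{appA}). This proves i).

If every $k_f$ is $0$ or $2d$, then $\hat h$ vanishes on $\Sk_k$, and $E(k)$ is the pure-glue energy $\E_0$. Moreover,
\begin{equation}
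\E_j<\E_0=\E_d\qquad(0<j<d).\label{glue}
\end{equation}
Indeed, $\langle M_{ia}\rangle=0$ in the rotationally invariant state $\Omega_0$. So $\Omega_0\otimes v$ has mean energy $\E_0$ for every unit vector $v\in\Sk_{[j]}$. Since $\dim\Sk_{[j]}>1$, the equality $\E_j=\E_0$ would contradict non-degeneracy.

\subsubsection{Comparison of the sectors}

For $U\in\Gamma$, the positive operator $|U|$ commutes with $\Theta$, so the singular values of $U$ come in equal pairs. With $a_j(U)=\|\Lambda^{2j}U\|$, this gives $\|\Lambda^{2j+1}U\|=\sqrt{a_ja_{j+1}}$. Therefore
\begin{equation}
\big\|\Lambda(U)|_{\Sk_k}\big\|\le\prod_f\|\Lambda^{k_f}U\|=\prod_ja_j(U)^{N_fp_j}.\label{upper}
\end{equation}

Next, average $\xi^{\otimes N_f}$ over the $K$-orbit of unit paired determinants. By \eqref{pos}, the result has the same positive overlap with every unit $\xi^{\otimes N_f}$. Rescale it to a $K$-invariant vector $v_j$ for which this overlap is $1$. The unitary factor in the polar decomposition of $U$ lies in $K$. The operator $\Lambda(|U|)$ is positive and has a unit $\xi^{\otimes N_f}$ as an eigenvector with eigenvalue $a_j^{N_f}$. Hence
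\begin{equation}
\langle v_j,\Lambda(U)v_j\rangle=\langle v_j,\Lambda(|U|)v_j\rangle\ge a_j(U)^{N_f}.\label{lower}
\end{equation}

Let $\Psi$ be a normalized lowest eigenvector of $H_k$, and put $\Phi_j(M)=|\Psi(M)|\,v_j$. Define the path functionals
\begin{align*}
\rho&=e^{tE(k)}\langle\Psi(M_0),\Lambda(U_t)\Psi(M_t)\rangle,\\
\nu_j&=e^{t\E_j}\langle\Phi_j(M_0),\Lambda(U_t)\Phi_j(M_t)\rangle\ \ge0 .
\end{align*}
By \eqref{FK}, $\int\rho\,d\mu_t=1$ and $\int\nu_j\,d\mu_t\le|v_j|^2$ for all $t$. By \eqref{upper} and \eqref{lower},
\begin{equation}
|\rho|\le e^{t\delta}\prod_j\nu_j^{\,p_j},\qquad \delta=E(k)-\sum_jp_j\E_j .\label{dom}
\end{equation}
H\"older's inequality gives $1\le Ce^{t\delta}$, with $C$ independent of $t$. Letting $t\to\infty$ proves \eqref{main}.

Suppose now that $\delta=0$, and fix $j$ with $p_j>0$. We show that $\Psi$ and $\Omega_j$ give the same expectation value to every word $w$. We may assume that the duration $\tau=\sum_it_i$ is positive, since appending a time step changes neither value. Let $z=\langle\Omega_j,A_w\Omega_j\rangle$. It lies in $[0,1]$, because $A_w$ is a contraction preserving $\mathcal C_j$. Take $t=n\tau$ and set
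\[
F^{(l)}=\prod_iF_i(M_{l\tau+t_1+\dots+t_i}),\qquad \bar F=\frac1n\sum_{l=0}^{n-1}F^{(l)}\in[0,1].
\]
In the sector $[j]$, put $\mathsf T=e^{-\tau(H_{[j]}-\E_j)}$ and $Z=A_w-z\mathsf T$. For $l<l'$,
\begin{equation}
\int(F^{(l)}-z)(F^{(l')}-z)\,\nu_j\,d\mu_t=\langle\Phi_j,\mathsf T^{l}Z\,\mathsf T^{l'-l-1}Z\,\mathsf T^{n-1-l'}\Phi_j\rangle .
\end{equation}
By i), $PZP=0$. Also $\|\mathsf T^l-P\|\le\theta^l$ for some $\theta<1$, because the spectrum is discrete. The right-hand side is therefore $O(\theta^l+\theta^{l'-l-1})$. Summing over $l<l'$ and adding the $n$ bounded diagonal terms gives
\[
\int(\bar F-z)^2\,\nu_j\,d\mu_t=O(1/n).
\]
On the other hand, $\int\bar F\rho\,d\mu_t=\langle\Psi,A_w\Psi\rangle$ for every $n$, because $\Psi$ is an eigenvector. Using \eqref{dom}, $|\bar F-z|\le1$, and the H\"older and Cauchy-Schwarz inequalities,
\begin{equation}
|\langle\Psi,A_w\Psi\rangle-z|\le\int|\bar F-z|\,|\rho|\,d\mu_t\le C\Big(\int|\bar F-z|\,\nu_j\,d\mu_t\Big)^{p_j}=O(n^{-p_j/2}).
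\end{equation}
So the two expectation values agree, and by (B), $\Sk_k$ is equivalent to $\Sk_{[j]}$. If $0<j<d$, this forces $k=[j]$. If $j=0$ or $d$, it forces every $k_f$ to be $0$ or $2d$. This proves ii).

Together with \eqref{glue}, this shows that the ground space at $c=0$ is spanned by some of the $\Omega_j$ with $0<j<d$.

\subsubsection{The apparent degeneracy at strong coupling}

For $SU(2)$ with two flavors, only $\Omega_1$ and $\Omega_2$ compete at $c=0$. The difference $\E_2-\E_1$ is analytic on $g>0$, and by v) and vi) it is positive for large and for small $g$. It therefore has at most finitely many zeros. For all other $g$ the ground state is unique and preserves the axial $\mathbb{Z}_8$.

The splitting \eqref{split} is tiny compared with the energy itself, so it can easily pass for a degeneracy. But the two singlets do not form an isolated doublet at large $g$, since the six-quark triplet lies between them.

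\subsection{Non-zero chiral chemical potential}

By \eqref{p} and \eqref{main}, every sector satisfies
\begin{equation}
E(k)+cQ_0\ \ge\ \sum_jp_j(\E_j+2N_fjc)\ \ge\ \min_j\,(\E_j+2N_fjc).
\end{equation}
The minimum is attained by some $\Omega_j$, which is physical. A sector can therefore contain a ground state only if both inequalities are equalities. By ii), the only candidates other than the $[j]$ have some $k_f$ equal to $2d$ and the rest equal to $0$. For these, both $j=0$ and $j=d$ would have to be minimizers. Since $\E_0=\E_d$, this needs $c=0$, where \eqref{glue} excludes it. With i), this proves iii).

\subsubsection{Absence of phase III}

Return to $SU(2)$ with two flavors. Phase III of \cite{source} has a two-quark triplet as its ground state, and requires $\Delta_{24}<\Delta_{04}$, where
\[
\Delta_{24}=\tfrac12\big(E_{0t}^{(2)}-\E_1\big),\qquad\Delta_{04}=\tfrac14(\E_0-\E_1).
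\]
This triplet has $k=(2,0)$, so $p_0=p_1=\frac12$. Statement ii) gives
\begin{equation}
\Delta_{24}-\Delta_{04}=\tfrac14\big(2E_{0t}^{(2)}-\E_0-\E_1\big)>0\qquad\text{for all }g>0 .\label{noIII}
\end{equation}
Thus neither phase III nor the triple point reported at $(g,c)\simeq(2.4,3.35)$ exists.

Since \eqref{noIII} contradicts a numerical result, we add a short independent check. Write the wavefunction of the triplet member with two quarks of flavor 1 as $\Psi=\varphi u$, where $\varphi(M)=|\Psi(M)|$ and $u(M)\in\Lambda^2\V$ is a unit vector. Consider the zero-quark state $\varphi$ and the four-quark state $\Phi=\varphi\,u\otimes\Theta u$, with $\Phi=0$ where $\varphi=0$. Both are normalized and colorless. Both are Lipschitz functions of $\Psi(M)$, so they have finite energy. Since $\langle u,\nabla u\rangle$ is imaginary,
\[
|\nabla\varphi|^2+|\nabla\Phi|^2=2|\nabla\Psi|^2-2\varphi^2|\langle u,\nabla u\rangle|^2 .
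\]
The expectation value of $V$ is the same in all three states. That of $\hat h+cQ_0$ vanishes in $\varphi$, and is twice as large in $\Phi$ as in $\Psi$. Hence
\begin{equation}
\langle H\rangle_\varphi+\langle H\rangle_\Phi\le2\langle H\rangle_\Psi\qquad\text{for every }c,
\end{equation}
and the triplet can never lie below both trial states.

\subsubsection{Phase boundaries}

By iii), the phases are labelled by $j$, and their boundaries are crossings of the levels $\E_j+2N_fjc$. For $N_f\ge2$ the bilinear $\mathcal O_{ff'}$ transforms in a non-trivial flavor irrep. It therefore vanishes between any two ground states, even on a boundary. The axial $\mathbb{Z}_{2N_f}$ also acts trivially on every ground state.

To prove iv), let $u$ be a standard complex Gaussian vector in $\V$, and let $b_f^\dagger(u)$ create a quark of flavor $f$ in the orbital $u$. Then $\mathbb E[b_f^\dagger(u)b_{f'}^\dagger(\Theta u)]=\mathcal O_{ff'}$. Wick's theorem, together with the anticommutation of the $b^\dagger$, gives $\det\mathcal O=\mathbb E\prod_fb_f^\dagger(u)b_f^\dagger(\Theta u)$. Hence
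\begin{equation}
(\det\mathcal O)\,\xi^{\otimes N_f}=\mathbb E\big[(u\wedge\Theta u\wedge\xi)^{\otimes N_f}\big].
\end{equation}
By \eqref{pos} there are no cancellations. So for $j<d$, $\det\mathcal O$ maps non-zero elements of $\mathcal C_j$ to non-zero elements of $\mathcal C_{j+1}$. Applying $(*)$ to $\Omega_{j+1}$ proves iv).

On a boundary where just $\Omega_j$ and $\Omega_{j+1}$ coexist, an infinitesimal source for $\det\mathcal O+\text{h.c.}$ thus selects $(\Omega_j\pm\Omega_{j+1})/\sqrt2$ and leaves a non-zero condensate. For two colors and two flavors this is the breaking $\mathbb{Z}_8\to\mathbb{Z}_4$, which \cite{source} observed between phases I and II. The breaking $\mathbb{Z}_8\to\mathbb{Z}_2$ never occurs.

Table \ref{tab} lists the phases of that model at both ends of the coupling range. It follows from iii), v), vi) and the bound $0\le\E_0=\E_3=O(g^{2/3})$ at large $g$, which is given by a Gaussian trial state of width $g^{-1/3}$.

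\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Phase & State & $Q_0$ & $g\to0^+$ & $g\to\infty$\\ \hline\hline
II & $\Omega_0$ & 0 & $c>7/4$ & $c>g^2/2$\\ \hline
I & $\Omega_1$ & 4 & $-7/8<c<7/4$ & $-9/(32g^4)<c<g^2/2$\\ \hline
I$'$ & $\Omega_2$ & 8 & absent & $-g^2/2<c<-9/(32g^4)$\\ \hline
II$'$ & $\Omega_3$ & 12 & $c<-7/8$ & $c<-g^2/2$\\ \hline
\end{tabular}
\caption{The phases for two colors and two flavors, with boundaries to leading order. Each has a unique spin-0 $SU(2)_R$ singlet ground state.}\label{tab}
\end{table}

The continuous function $2\E_2-\E_1-\E_3$ tends to $1$ as $g\to0^+$ and to $-\infty$ as $g\to\infty$, so it has a zero. At that coupling, phases I, I$'$ and II$'$ meet in a triple point with $c=(\E_1-\E_3)/8<0$.

\section{Discussion}\label{sec4}

In matrix adjoint QCD, quarks enter the ground state only in flavor-singlet groups of $2N_f$. Chiral symmetry is never broken, and the flavor determinant is the order parameter on boundaries between neighboring phases. For $g>0$, level crossings are the only singularities of the ground state energy. In particular, the self-adjoint operator \eqref{H} has no singular ground state transition at fixed quark number, of the kind inferred numerically for one flavor in \cite{weak} and anticipated for two flavors in \cite{source}.

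Variational energies are upper bounds, so the negative values of $\Delta_{24}-\Delta_{04}$ in \cite{source} point to overestimated singlet energies. We have not identified the cause. Two features of the four-quark singlet sector may matter. It contains quark color spins up to $4$, whereas the appendix of \cite{source} lists color spins up to $2$. Also, its lowest state is concentrated far from the origin at both ends of the coupling range, which is demanding for an oscillator basis.

We have not excluded finitely many accidental crossings $\E_1=\E_2$ at intermediate coupling. Nor do these results decide the fate of chiral symmetry in the field theory, where a singlet ground state in finite volume is compatible with spontaneous breaking in infinite volume.

\appendix
\section*{Appendices}

\section{Properties of the Hamiltonian}\label{appA}

\textit{Growth of the potential:} For fixed $g>0$ we show that $V\ge|M|^2/8$ for large $|M|$. The cubic polynomial $W=\frac13M_{ia}B_{ia}$ has gradient $B$. If $|M-gB|\le|M|/2$, then the unit vector $u=M/|M|$ satisfies
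\[
|\nabla W(u)|\le\frac3{2g|M|}\le9\,W(u).
\]
Suppose there were an unbounded sequence of such $M$. Along a subsequence $u\to u_0$, with $\nabla W(u_0)=0$ and hence, by homogeneity, $W(u_0)=0$. The gradient inequality of \L ojasiewicz \cite{Loj} states that near a zero of a real-analytic function, $|W|^\vartheta\le C|\nabla W|$ for some $0<\vartheta<1$. This contradicts $|\nabla W(u)|\le9W(u)$ with $0<W(u)\to0$.

The pure-glue operator is essentially self-adjoint because $V$ is smooth and non-negative. By the bound just proved it has compact resolvent, and the linear term $\hat h$ is infinitesimally bounded relative to it. This gives the properties of $H$ stated in section \ref{sec2}.

We also get $|M|^2+|B|^2\le C(V+1)$. The quadratic form of $H_k$ is thus a polynomial in $g$ whose coefficients are bounded relative to the form at any fixed $g>0$. It defines a holomorphic family of type (B) in the sense of Kato, and the simple isolated eigenvalues of such a family are analytic \cite[Ch.~VII]{Kato}.

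\textit{The $h(M)$ generate $\mathfrak{sl}(\V)$:} Let $\mathfrak l$ be the complex Lie algebra they generate. Let $\mathcal J$ be the space of $d\times d$ matrices $X$ such that all three $\sigma^i\otimes X$ lie in $\mathfrak l$. For $i\ne j$,
\[
[\sigma^i\otimes X,\sigma^j\otimes X']=i\epsilon_{ijk}\,\sigma^k\otimes(XX'+X'X),
\]
so $\mathcal J$ is closed under anticommutators. It therefore contains $T^aT^a\propto1$ and all powers of every linear combination of the $T^a$. By polarization and the Poincar\'e-Birkhoff-Witt theorem, these span the associative algebra generated by the $T^a$. The adjoint representation is irreducible over $\mathbb C$, so by Burnside's theorem $\mathcal J$ contains all matrices. The commutators $[\sigma^1\otimes X,\sigma^1\otimes X']=1\otimes[X,X']$ supply the rest of $\mathfrak{sl}(\V)$.

\textit{Proof of (A) and (B):} Let $I:\Hs_k\to\Hs_{k'}$ be bounded, with $IA_w=A_wI$ for all $w$. It commutes with all bounded functions of $M$, so it is multiplication by a bounded matrix function $I(M)$. It also intertwines the semigroups. Hence, for smooth $\phi$ of compact support,
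\[
(H_{k'}-E(k'))I\phi=I(H_k-E(k))\phi .
\]
Replace $\phi$ by $M_{ia}\phi$ and subtract $M_{ia}$ times the original equation. This gives $\partial_{ia}(I\phi)=I\partial_{ia}\phi$ as distributions, so $I(M)$ is constant. The terms linear in $M$ then give $\hat h(M)I=I\hat h(M)$. Thus $I$ is a constant $\mathfrak{sl}(\V)$-intertwiner from $\Sk_k$ to $\Sk_{k'}$.

The words are closed under products and adjoints. So the projector onto the closed span of the $A_w\Psi$ commutes with every $A_w$. It is non-zero, and by Schur's lemma it is the identity. This proves (A). Under the hypothesis of (B), the map $A_w\Psi\mapsto A_w\Psi'$ preserves inner products. By (A) it extends to a unitary $I$ of the above kind, which proves (B).

\section{Strong coupling}\label{appB}

Here the group is $SU(2)$ and $N_f=2$. We consider colorless spin-0 states in the sectors $k=(2,2),(4,2),(4,4)$, which we label $m=-1,0,1$. With more than one flavor, the quarks push the glue out along the flat directions of the quartic potential (cf.\ \cite{AHUY}), until the quadratic term stops it. We use a Born-Oppenheimer expansion along these directions, as in \cite{HS}, and justify it by a spectral estimate.

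\textit{Coordinates:} Let $r$ be the largest singular value of $M$. Rotations and gauge transformations bring $M$ to the block form $\operatorname{diag}(Y,r)$, with $Y$ a real $2\times2$ matrix. Then
\begin{equation}
V=\tfrac12r^2+\tfrac12(1+g^2r^2)|Y|^2-3gr\det Y+\tfrac12g^2(\det Y)^2 .\label{VY}
\end{equation}
In the region $|Y|<r/2$, invariant wavefunctions correspond to $\Sk_k$-valued functions of $(r,Y)$ that are invariant under the stabilizer $K_0$ of $\operatorname{diag}(0,0,1)$.

Transverse spatial and color rotations by small angles $\alpha,\beta\in\mathbb{R}^2$ generate the off-diagonal blocks $r\alpha-Y\beta$ and $r\beta-Y^T\alpha$. These directions are orthogonal to the $(r,Y)$ directions, and the Jacobian is $J=\det(r^2-Y^TY)$. By invariance, the derivatives in $\alpha$ and $\beta$ are given by the transverse quark spin and color generators. After we absorb $\sqrt J$ into the wavefunction, the kinetic energy becomes
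\[
-\tfrac12\partial_r^2-\tfrac12\nabla_Y^2+r^{-2}\mathcal W(Y/r).
\]
The Hermitian matrix function $\mathcal W$ is smooth and independent of $g$. Up to a constant common to all sectors, $\mathcal W(0)=\frac12\sum_X\hat X^2$, where $X$ runs over $\sigma^1/2,\sigma^2/2,T^1,T^2$.

Put $\omega=gr$, $x=r-2g$ and $y=\sqrt\omega\,Y$, and rescale the wavefunction unitarily. Then $H_k+2g^2=\omega\mathcal N+\mathcal L$, where
\begin{align}
\mathcal N&=\tfrac12(-\nabla_y^2+|y|^2)+\widehat{\sigma^3\otimes T^3}+2,\\
\mathcal L&=-\tfrac12\Big(\partial_x+\frac Dr\Big)^2+\frac{x^2}2-3\det y+\sqrt{\frac gr}\,\hat X_y\nonumber\\
&\quad+\frac{|y|^2}{2\omega}+\frac{(\det y)^2}{2r^2}+\frac1{r^2}\mathcal W\Big(\frac y{r\sqrt\omega}\Big),
\end{align}
with $D=1+\frac12y\cdot\nabla_y$ and $X_y=\sum_{i,a\le2}y_{ia}\sigma^i\otimes T^a$.

\textit{The fast modes:} The matrix $\sigma^3\otimes T^3$ has eigenvalues $-1,0,1$, each twice. The projectors for $\pm1$ are $\pi_\pm=\frac12\big(1\otimes(T^3)^2\pm\sigma^3\otimes T^3\big)$. The spectrum of $\mathcal N$ consists of non-negative integers, and its kernel is spanned by
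\[
\chi=\pi^{-1}e^{-|y|^2/2}\zeta,
\]
where in $\zeta\in\Sk_k$ flavor $f$ fills the lowest $k_f$ orbitals. This vector is $K_0$-invariant: on each eigenspace $K_0$ acts unitarily and commutes with $\Theta$, so it has determinant $1$. Let $\Pi$ be the projector onto $\chi$.

If $X$ is Hermitian and traceless, with $\pi_\pm X\pi_\pm=0$, then $\hat X$ has zero mean in each flavor of $\zeta$, and
\[
|\hat X\zeta|^2=(1-m)\tr(\pi_-X^2)+(1+m)\tr(\pi_+X^2).
\]
The two traces agree for the four generators in $\mathcal W(0)$, so $\langle\zeta,\mathcal W(0)\zeta\rangle$ does not depend on $m$. From $\tr(T^aT^bT^c)=i\epsilon_{abc}$ we find $\tr(\pi_\pm X_y^2)=|y|^2\mp2\det y$, and hence
\begin{equation}
|\hat X_y\zeta|^2=2|y|^2-4m\det y .\label{Yuk}
\end{equation}
The vector $\hat X_y\chi$ has one glue quantum and one quark raised by one unit, while $(\det y)\chi$ has two glue quanta. Both have $\mathcal N=2$. In the state $\chi$, $\langle\det y\rangle=\langle|y|^2\det y\rangle=0$ and $\langle(\det y)^2\rangle=\frac12$.

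\textit{Isolation of the lowest level:} We show that for large $g$, each sector has at most one colorless spin-0 eigenstate below $-2g^2+1$.

We have $\|\hat h\|\le C_0gr$ and $V\ge0$. For $gr\ge6$, \eqref{VY} gives $V\ge\frac12r^2+\frac14g^2r^2|Y|^2$. So for a small fixed $\lambda>0$ and large $g$, $V+\hat h\ge-g^2$ outside the set
\[
\lambda g\le r\le g/\lambda,\qquad|Y|\le r/4 .
\]
Choose smooth invariant functions $\eta_1,\eta_2$ of $M/g$ with $\eta_1^2+\eta_2^2=1$. Let $\eta_1$ equal $1$ on this set and be supported in $\lambda g/2<r<2g/\lambda$, $|Y|<r/2$. In the IMS formula \cite{Simon},
\begin{equation}
H_k=\sum_i\eta_iH_k\eta_i-\tfrac12\sum_i|\nabla\eta_i|^2,\label{IMS}
\end{equation}
the last term is $O(g^{-2})$. It therefore suffices to treat wavefunctions $\phi$ on the support of $\eta_1$. There $\omega\ge\lambda g^2/2$, the ratio $g/r$ is bounded, and $r^{-2}\mathcal W=O(g^{-2})$.

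Drop the non-negative terms $|y|^2/2\omega$ and $(\det y)^2/2r^2$. The operator $\mathcal L_1=-3\det y+\sqrt{g/r}\,\hat X_y$ satisfies $\pm\mathcal L_1\le C(\mathcal N+1)$, $\Pi\mathcal L_1\Pi=0$ and $\|\mathcal L_1\Pi\|\le C$. Since $\mathcal N\ge1-\Pi$, the Cauchy-Schwarz inequality gives
\[
\omega\mathcal N+\mathcal L_1\ge\tfrac12\omega(1-\Pi)-O(g^{-2}).
\]
Write $\Pi\phi=\psi(x)\chi$. Then $\|\psi'\|\le\|(\partial_x+D/r)\phi\|+O(g^{-1})\|\phi\|$. With $H_{osc}=\frac12(-\partial_x^2+x^2)$, we obtain
\begin{align*}
\langle\phi,(H_k+2g^2)\phi\rangle\ge{}&(1-g^{-1})\langle\psi,H_{osc}\psi\rangle\\
&+\tfrac14\lambda g^2\|(1-\Pi)\phi\|^2-O(g^{-1})\|\phi\|^2 .
\end{align*}
Under the single linear condition $\psi\perp e^{-x^2/2}$, this is at least $(\frac32-O(g^{-1}))\|\phi\|^2$. The min-max principle gives the claim.

\textit{The expansion:} Put $\varepsilon=1/g$ and expand all coefficients using $r=(2+\varepsilon x)/\varepsilon$. Let $\mathsf R=\omega^{-1}\mathcal N^{-1}(1-\Pi)$, which is of order $\varepsilon^2$. At each order, $\mathsf R$ and $\mathcal L$ commute with $K_0$ and preserve the space of polynomials times $e^{-(x^2+|y|^2)/2}$. For formal power series $e$ and $\psi(x)$, the series $\phi=\sum_{l\ge0}[-\mathsf R(\mathcal L-e)]^l\psi\chi$ solves $(\omega\mathcal N+\mathcal L-e)\phi=0$ provided that
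\begin{equation}
\mathcal F_m\psi=0,\qquad\mathcal F_m=\sum_{l\ge0}\Pi(\mathcal L-e)[-\mathsf R(\mathcal L-e)]^l\,\Pi .\label{Fesh}
\end{equation}
Since $\Pi D\Pi=\Pi\mathcal L_1\Pi=0$, we have $\mathcal F_m=H_{osc}-e+O(\varepsilon^2)$. The lowest eigenvalue of $H_{osc}$ is simple, so \eqref{Fesh} can be solved order by order, with $e=e_m=\frac12+O(\varepsilon^2)$.

Truncate both series at a sufficiently high order, and cut $\phi$ off smoothly at $|x|,|y|\sim g^{1/4}$. This gives an invariant state with $\|(H_k+2g^2-e_m)\phi\|=O(g^{-5})\|\phi\|$. There is therefore an eigenvalue within $O(g^{-5})$ of $-2g^2+e_m$, and by the previous step it is the lowest one.

It remains to find how $\mathcal F_m$ depends on $m$ through order $\varepsilon^4$. Only $l\le2$ contributes, and terms odd under $y\to-y$ vanish.
\begin{enumerate}
\item[a)] Terms containing neither $\hat X_y$ nor $\mathcal W$ leave the quarks in the state $\zeta$. They do not depend on $m$.
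\item[b)] The $\mathcal W$ term equals $r^{-2}\mathcal W(0)$, plus $\varepsilon^4$ times a linear function of $y$, plus $O(\varepsilon^5)$. The linear part can occur only at $l=0$, where it vanishes. The factor $r^{-2}\mathcal W(0)$ can occur only once, at $l\le1$, and by parity not together with $\hat X_y$. It thus enters through $\langle\zeta,\mathcal W(0)\zeta\rangle$, which does not depend on $m$.
\item[c)] The $l=1$ term with two factors $\hat X_y$ involves only the Gaussian average of \eqref{Yuk}. This does not depend on $m$.
\item[d)] The $l=2$ terms with two factors $\hat X_y$ have the prefactor $g/(r\omega^2)=\varepsilon^4/8+O(\varepsilon^5)$. So the third factor may be replaced by $H_{osc}-e-3\det y$. The part $H_{osc}-e$ again involves only the average of \eqref{Yuk}. The part $-3\det y$ can stand in three positions. In each, both intermediate states have $\mathcal N=2$, and the contribution is
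\[
\tfrac14\big\langle-3\det y\,(2|y|^2-4m\det y)\big\rangle=\tfrac32m .
\]
\end{enumerate}
Altogether $\mathcal F_m=\mathcal F_0+\frac{9m}{16}\varepsilon^4+O(\varepsilon^5)$. Hence $e_m=e_0+\frac{9m}{16}\varepsilon^4+O(\varepsilon^5)$, which proves v).

\section{Weak coupling}\label{appC}

For $SU(2)$, $B$ is the cofactor matrix of $M$. So $V$ vanishes exactly on $\mathcal Z=\{0\}\cup g^{-1}SO(3)$. The zero-point energies of these two wells were noted in \cite{weak}. We add the quark energies and justify the harmonic approximation as in \cite{Simon}.

Consider points within a distance of order $g^{-1/4}$ of $\mathcal Z$. Near the origin, $V=\frac12|M|^2+o(1)$ and $\hat h=o(1)$, which gives the energy $\frac92$. Near the other well, write $M=(g^{-1}+X)O$ with $X$ symmetric and $O\in SO(3)$. Then
\[
V=\tfrac12\big|2X-(\tr X)\,1\big|^2+o(1),
\]
and the volume element is proportional to $(1+o(1))\,dX\,dO$. There is one mode of frequency $1$ and there are five of frequency $2$, so the zero-point energy is $\frac{11}2$. Up to $o(1)$, $h$ is conjugate there to $\sigma^i\otimes T^i$, which has eigenvalues $-2$ (twice) and $1$ (four times). The lowest quark energies in $\Sk_{[j]}$ are thus $\kappa_j=0,-8,-4,0$ for $j=0,1,2,3$.

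The function $g^2V$ depends only on $gM$. It has non-degenerate transverse Hessians at the wells and grows at least quadratically. Therefore $V\ge C^{-1}\operatorname{dist}(M,\mathcal Z)^2$, uniformly in $g$. Also $\|\hat h\|\le C(1+g\operatorname{dist}(M,\mathcal Z))$.

Apply \eqref{IMS} with cutoffs on the scale $g^{-1/4}$ around the two wells. The localization error is $O(g^{1/2})$, and in the outer region $V+\hat h$ tends uniformly to $+\infty$. Dropping the derivatives along $SO(3)$ gives
\[
\liminf_{g\to0^+}\E_j\ge\min\big(\tfrac92,\tfrac{11}2+\kappa_j\big).
\]
For the matching upper bound, use a cut-off Gaussian in the appropriate well. In the second well, multiply it by a lowest quark eigenvector rotated in color by $O$. The derivatives along $SO(3)$ cost only $O(g^2)$. This proves vi).

\end{document}
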